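\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newdefinition{defn}[thm]{Definition}
\newdefinition{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Cupmap}{\operatorname{cup}}
\newcommand{\Capmap}{\operatorname{cap}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{frontmatter}
\title{A direct proof of Schur--Weyl duality for quantized mixed tensor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $q$ be a unit of a commutative ring $R$, and let $S_q(n;r,s)$ be
  the centralizer of the quantized walled Brauer algebra on
  $V^{\otimes r}\otimes {V^*}^{\otimes s}$, where $V=R^n$. Dipper, Doty
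  and Stoll proved that the quantum groups of $\mathfrak{gl}_n$ and
  $\mathfrak{sl}_n$ map onto $S_q(n;r,s)$, and that this algebra has an
  $R$-basis indexed by standard rational bitableaux. We give a short
  elementary proof of both statements. An element of the centralizer is
  determined by its standard matrix entries on tensor products of
  exterior powers, and the corresponding entries of certain explicit
  elements of the quantum group form an invertible triangular matrix.
\end{abstract}
\end{frontmatter}

\section*{Introduction}

Over the complex numbers, the general linear group and the walled
Brauer algebra generate each other's centralizers on mixed tensor space
$V^{\otimes r}\otimes {V^*}^{\otimes s}$; see \cite{bchlls,Koike,Turaev}.
The analogue for a generic quantum parameter is due to Kosuda and
Murakami \cite{kosudamurakami}. Dipper, Doty and Stoll established the
duality for an arbitrary unit $q$ of an arbitrary commutative ring $R$.
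In \cite{dds1} they showed that the quantized walled Brauer algebra
$\mathfrak{B}_{r,s}^n(q)$ maps onto the centralizer of the quantum
group $\mathbf U$. In \cite{dds} they showed that $\mathbf U$ maps onto
the centralizer $S_q(n;r,s)$ of $\mathfrak{B}_{r,s}^n(q)$, the
$q$-analogue of the rational Schur algebra of \cite{dipperdoty}. This
second theorem is our subject.

The proof in \cite{dds} embeds mixed tensor space in
$V^{\otimes r+(n-1)s}$ and compares two coefficient coalgebras. It
relies on Schur--Weyl duality for ordinary tensor space
\cite{dipperjamesschur,green}, on the standard basis theorem for quantum
matrices \cite{huangzhang} and on commutation relations for quantum
minors \cite{goodearl}. To these it adds a quantum version of Jacobi's
ratio theorem and a straightening algorithm for rational
bideterminants. Tange \cite{tange} treated $q=1$ over infinite fields by
means of the coordinate ring of a reductive monoid. Over a field there
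is also a general double centralizer theorem of Hu and Xiao
\cite{huxiao} for faithful tilting modules over quasi-hereditary
algebras with a duality. To apply it here one would need the theory of
tilting modules as well as the theorem of \cite{dds1}.

In this paper we prove the theorem of \cite{dds} in its full generality
without any of these results. We work over $R$ throughout, and no
identity between quantum minors is needed. Beyond the definitions, we
use only standard properties of antisymmetrizers in the Hecke algebra
and the integrality of Lusztig's binomial elements. The case $s=0$ is
proved along with the others.

Here is an outline of the argument. An element of $S_q(n;r,s)$ acts on
mixed tensor spaces of lower degree (Section~\ref{sec:lower}), and hence
on tensor products of exterior powers of $V$ and $V^*$. These have bases
indexed by tableaux. Keeping only the matrix entries whose two indices
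are standard, we obtain in Section~\ref{sec:theta} a linear map
\[
\Theta:S_q(n;r,s)\to R^{\mathcal B},
\]
where $\mathcal B$ is the set of standard rational bitableaux. In
Section~\ref{sec:straight} we show that $\Theta$ is injective. In
Section~\ref{sec:basis} we show that $\Theta$ is surjective already on
the image of the quantum group. The theorem follows at once.

Several ingredients have earlier sources. Rational tableaux and their
description by complementary sets are due to Stembridge
\cite{stembridge}. The first case of Lemma~\ref{lem:straight} is the
classical Garnir argument. The second case is the counterpart of the
straightening lemmas of \cite[\S6]{dds}. The idea of straightening in an
exterior algebra, modulo divided powers of an invariant element, is
found in Oehms \cite{oehms} and Tange \cite{tange}; here it is carried
out by the short induction of Lemma~\ref{lem:wall}. Monomials in divided
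powers attached to tableaux, and their triangularity, appear in
\cite{leclerctoffin,raghavansankaran}. The form of our basis elements is
modelled on J.~A.~Green's codeterminants \cite{jagreen}, and their middle
factor is taken from \cite[\S2]{dds}. We prove everything that we need
about these constructions.

\section{Preliminaries}\label{sec:prelim}

Fix integers $n\geq1$ and $r,s\geq0$, a commutative ring $R$ with $1$
and a unit $q\in R$. We write $x\doteq y$ if $x=\pm q^ky$ for some
$k\in\mathbb Z$. The symbol $[P]$ is $1$ if the statement $P$ holds and
$0$ otherwise.

Our conventions are those of \cite[\S1]{dds}. Thus $\mathbf U$ is the
specialization to $R$ of the $\mathbb Z[q,q^{-1}]$-form of
$U_q(\mathfrak{gl}_n)$ generated by the $q^h$ and the divided powers
$e_i^{(l)},f_i^{(l)}$ ($1\leq i<n$, $l\geq0$). The algebra $\mathbf U'$
is obtained in the same way with the $K_i$ in place of the $q^h$. The
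module $V$ has a basis $v_1,\ldots,v_n$, and $V^*$ has the dual basis.
We give $v_a$ the weight $\varepsilon_a\in\mathbb Z^n$ and $v_a^*$ the
weight $-\varepsilon_a$. Then $K_i$ acts on a tensor of weight $\mu$ by
$q^{\mu_i-\mu_{i+1}}$. We have
\begin{equation}\label{eq:action}
  e_iv_{i+1}=v_i,\quad f_iv_i=v_{i+1},\quad
  e_iv_i^*=-q^{-1}v_{i+1}^*,\quad f_iv_{i+1}^*=-qv_i^*.
\end{equation}
The other basis vectors are killed by $e_i$ and $f_i$, and the divided
powers with $l\geq2$ vanish on $V$ and $V^*$. On tensor products the
action is given by
\begin{equation}\label{eq:coproduct}
\begin{aligned}
  \Delta(e_i^{(l)})&=\sum_{k=0}^l q^{k(l-k)}e_i^{(l-k)}\otimes K_i^{k-l}e_i^{(k)},\\
  \Delta(f_i^{(l)})&=\sum_{k=0}^l q^{-k(l-k)}f_i^{(l-k)}K_i^k\otimes f_i^{(k)}.
\end{aligned}
\end{equation}
By \cite{lusztig}, for $c\in\mathbb Z$ and $t\geq0$ the algebra
$\mathbf U'$ contains an element $\qbin{K_i;c}{t}$ which acts on tensors
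of weight $\mu$ by the Gaussian binomial coefficient
$\qbin{\mu_i-\mu_{i+1}+c}{t}$.

It is convenient to read both halves of a mixed tensor towards the wall.
Let $F=\bigoplus_mF^m$ be the free $R$-algebra on the letters
$v_1,\ldots,v_n$. We identify $V^{\otimes r}\otimes{V^*}^{\otimes s}$
with $M=M^{r,s}:=F^r\otimes F^s$ by
\[
v_{a_1}\otimes\cdots\otimes v_{a_r}\otimes v_{b_s}^*\otimes\cdots\otimes v_{b_1}^*
\;\longleftrightarrow\;
v_{a_1}\cdots v_{a_r}\otimes v_{b_1}\cdots v_{b_s}.
\]
In the algebra $F\otimes F$, with componentwise multiplication, put
$z_a=v_a\otimes v_a$ and $z=\sum_az_a$. Let $\xi=q^{-1}-q$ and
$\kappa_a=q^{2a-n-1}$. For $r,s\geq1$ define linear maps by
\begin{align*}
  \Cupmap&:M^{r-1,s-1}\to M^{r,s},& x&\mapsto xz,\\
  \Capmap&:M^{r,s}\to M^{r-1,s-1},& x\,(v_a\otimes v_b)&\mapsto\delta_{ab}\kappa_ax.
\end{align*}
Clearly $\Cupmap$ is injective and $\Capmap$ is surjective. Moreover
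$\Cupmap$ is $\mathbf U$-linear, because $\sum_av_a\otimes v_a^*$ is
invariant.

The algebra $\mathfrak{B}_{r,s}^n(q)$ acts on $M$ from the right and
commutes with $\mathbf U$. We write this action as $x.b$ and denote its
image by $B$. In our notation the generators of $B$ listed in
\cite[\S1]{dds} are the \emph{crossings}, which apply
\begin{equation}\label{eq:sigma}
  v_av_b.\sigma=q^{-\delta_{ab}}v_bv_a+\xi\,[a>b]\,v_av_b
\end{equation}
to two adjacent letters of either word, and $E=\Cupmap\circ\Capmap$. If
$rs=0$, we set $E=0$. The crossings satisfy the braid relations and
$(\sigma+q)(\sigma-q^{-1})=0$. They therefore give an action of the
Hecke algebra $\mathcal H_m$ on $F^m$, and of
$\mathcal H=\mathcal H_r\otimes\mathcal H_s$ on $M$.

Let $S_q(n;r,s)=\mathrm{End}_B(M)$, and let
$\rho=\rho_{r,s}:\mathbf U\to S_q(n;r,s)$ be the representation on $M$.
We shall prove the following.

\begin{thm}[\cite{dds}]\label{thm:main}
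  We have $S_q(n;r,s)=\rho(\mathbf U)=\rho(\mathbf U')$. This algebra is
  a free $R$-module with a basis indexed by the standard rational
  bitableaux.
\end{thm}

We shall also use the nondegenerate symmetric bilinear form on $M$ for
which the monomials are orthogonal and
$x=v_{a_1}\cdots v_{a_r}\otimes v_{b_1}\cdots v_{b_s}$ satisfies
$\langle x,x\rangle=q^{2(b_1+\cdots+b_s)}$. The crossings are
self-adjoint, since they have symmetric matrices and only rearrange the
letters within a word. So is $E$, since
\[
\langle (xz_a).E,\,x'z_b\rangle=q^{2a+2b-n-1}\langle x,x'\rangle .
\]
Hence every $b\in B$ has an adjoint $b^*\in B$.

\section{The map $S_q(n;r,s)\to S_q(n;r-1,s-1)$}\label{sec:lower}

\begin{lem}\label{lem:lower}
  Let $r,s\geq1$. For every $\varphi\in S_q(n;r,s)$ there is a unique
  $\varphi'\in S_q(n;r-1,s-1)$ with
  $\varphi\circ\Cupmap=\Cupmap\circ\varphi'$. For $u\in\mathbf U$ we have
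  $\rho_{r,s}(u)'=\rho_{r-1,s-1}(u)$.
\end{lem}

\begin{proof}
  Since $\varphi$ preserves $M.E=\operatorname{im}\Cupmap$, the equation
  defines a unique linear map $\varphi'$. The last assertion holds
  because $\Cupmap$ is $\mathbf U$-linear. As $\Cupmap$ intertwines the
  crossings of $M^{r-1,s-1}$ with crossings of $M$, the map $\varphi'$
  commutes with the crossings.

  It remains to treat the generator $E$ of $M^{r-1,s-1}$ when
  $r,s\geq2$. Cancelling $\Cupmap$ in
  $\Cupmap\circ\Capmap\circ\varphi=\varphi\circ\Cupmap\circ\Capmap$
  gives $\Capmap\circ\varphi=\varphi'\circ\Capmap$. So $\varphi'$
  commutes with $\Capmap\circ b\circ\Cupmap$ for every $b\in B$. Let $b$
  apply $\sigma$ to the last two letters of the first word and
  $\sigma^{-1}=\sigma-\xi$ to the last two letters of the second. We
  claim that $\Capmap\circ b\circ\Cupmap=E$. It suffices to evaluate on
  $v_a\otimes v_d$. From \eqref{eq:sigma} and
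  $v_dv_c.\sigma^{-1}=q^{\delta_{dc}}v_cv_d-\xi[d<c]v_dv_c$ we get
  \begin{multline*}
    \Capmap\Bigl(\sum_c(v_av_c.\sigma)\otimes(v_dv_c.\sigma^{-1})\Bigr)\\
    =\delta_{ad}\kappa_az+\xi\,[d<a]
    \Bigl(q\kappa_d-q^{-1}\kappa_a-\xi\sum_{d<c<a}\kappa_c\Bigr)v_a\otimes v_d .
  \end{multline*}
  The last bracket telescopes to zero, since
  $-\xi\kappa_c=q^{-1}(\kappa_{c+1}-\kappa_c)$. This proves the claim.
\end{proof}

By iteration we obtain linear maps $\varphi\mapsto\varphi^{(k)}$ from
$S_q(n;r,s)$ to $S_q(n;r-k,s-k)$ for $0\leq k\leq\min(r,s)$.

\section{The map $\Theta:S_q(n;r,s)\to R^{\mathcal B}$}\label{sec:theta}

Let $y_m=\sum_{w\in\mathfrak S_m}(-q)^{\ell(w)}T_w\in\mathcal H_m$. A
\emph{shape} of size $(r,s)$ is a pair $\gamma=(\alpha,\beta)$ of
compositions of $r$ and $s$; zero parts are discarded. It cuts the two
words of a monomial of $M$ into blocks of lengths
$\alpha_1,\alpha_2,\ldots$ and $\beta_1,\beta_2,\ldots$, which we number
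\emph{from the right}. Let $y_\gamma\in\mathcal H$ be the product of the
antisymmetrizers $y_m$ of these blocks. We use three standard facts (see
\cite{dipperjames} for the background on Hecke algebras).
\begin{enumerate}
\item[(Y1)] If $\eta$ arises from $\gamma$ by subdividing blocks, then
  $y_\gamma\in y_\eta\mathcal H$. This is the decomposition into cosets
  of a parabolic subgroup.
\item[(Y2)] If $\eta$ arises from $\gamma$ by reordering the parts of
  $\alpha$ and of $\beta$, then $y_\eta$ and $y_\gamma$ are conjugate in
  $\mathcal H$. Indeed, two adjacent blocks are interchanged by
  conjugation with $T_d$, where $d$ moves one block past the other.
\item[(Y3)] $y_\gamma$ is self-adjoint on $M$, since $T_w^*=T_{w^{-1}}$.
\end{enumerate}

For $I\subseteq\{1,\ldots,n\}$ let $v_I$ be the product of the $v_a$,
$a\in I$, in increasing order. The quantum exterior algebra $\Lambda$ is
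the quotient of $F$ by the relations $v_a^2=0$ and $v_bv_a=-qv_av_b$ for
$a<b$. The element $y_2=1-q\sigma$ kills these relations, so by (Y1) the
action of $y_m$ on $F^m$ factors through $\Lambda^m$. In particular $y_m$
kills every word with a repeated letter. If $|I|=m$ and $\mathbf a$
denotes a rearrangement of $I$, with $\inv\mathbf a$ inversions, then
\begin{equation}\label{eq:y}
  v_{\mathbf a}.y_m=(-q)^{\inv\mathbf a}\,v_I.y_m,
  \qquad
  v_I.y_m=\sum_{\mathbf a}(-q)^{\inv\mathbf a}\,v_{\mathbf a}.
\end{equation}
The first formula follows from the relations of $\Lambda$, and the
second from \eqref{eq:sigma}. They show that the $v_I$ form a basis of
$\Lambda$.

\begin{defn}\label{defn:standard}
  A \emph{tableau} of shape $\gamma=(\alpha,\beta)$ is a list
  $\ft=(I_1,\ldots,I_p;J_1,\ldots,J_{p'})$ of subsets of
  $\{1,\ldots,n\}$, its \emph{rows}, with $|I_j|=\alpha_j$ and
  $|J_j|=\beta_j$. Missing rows are taken to be empty. Write $|I|_i$ for
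  the number of elements $\leq i$ of $I$. The tableau is
  \emph{standard} if, for all $i$ and $j$,
  \[
  |I_j|_i\geq|I_{j+1}|_i,\qquad |J_j|_i\geq|J_{j+1}|_i,\qquad
  |I_1|_i+|J_1|_i\leq i .
  \]
  Let $\mathcal B$ be the set of pairs $(\fs,\ft)$ of standard tableaux
  of a common shape of size $(r-k,s-k)$, where $0\leq k\leq\min(r,s)$.
\end{defn}

The first two conditions say that the columns increase weakly, so
$\mathcal B$ is the set of standard rational bitableaux of
\cite[\S6]{dds}. Taking $i=n$, we see that the shape of a standard
tableau is a pair of partitions with $\alpha_1+\beta_1\leq n$. We call
such shapes \emph{admissible}.

For a tableau $\ft$ of shape $\gamma$ put
\[
v_\ft=v_{I_p}\cdots v_{I_1}\otimes v_{J_{p'}}\cdots v_{J_1},
\qquad m_\ft=v_\ft.y_\gamma .
\]
If $\gamma$ has size $(r,s)$, then by \eqref{eq:y} the $m_\ft$ form a
basis of $M.y_\gamma$, and
\begin{equation}\label{eq:dual}
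  \langle m_\ft,v_\fs\rangle\doteq\delta_{\fs\ft}.
\end{equation}
The submodule $M.y_\gamma$ is stable under $S_q(n;r,s)$. The same holds
in every lower degree, so we can make the following definition.

\begin{defn}
  For $\varphi\in S_q(n;r,s)$ and tableaux $\fs,\ft$ of a common shape
  of size $(r-k,s-k)$, define $c_{\fs\ft}(\varphi)\in R$ by
  \[
  \varphi^{(k)}(m_\ft)=\sum_\fs c_{\fs\ft}(\varphi)\,m_\fs .
  \]
  Let $\Theta(\varphi)=(c_{\fs\ft}(\varphi))_{(\fs,\ft)\in\mathcal B}$.
\end{defn}

\section{Straightening}\label{sec:straight}

We begin with the lemma that accounts for the condition
$|I_1|_i+|J_1|_i\leq i$. For $0\leq i\leq n$ let $D_i$ be the subalgebra
of $\Lambda\otimes\Lambda$ spanned by the $v_I\otimes v_J$ with
$I,J\subseteq\{1,\ldots,i\}$. Put
\[
\omega_{i,l}=\sum_{K\subseteq\{1,\ldots,i\},\ |K|=l}v_K\otimes v_K\in D_i,
\]
so that $\omega_{i,0}=1$.

\begin{lem}\label{lem:wall}
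  For $t\geq0$, every monomial of $D_i$ of total degree at least $i+t$
  lies in the left ideal $\mathfrak I=\sum_{l\geq t}D_i\,\omega_{i,l}$.
\end{lem}

\begin{proof}
  We use induction on $i$. The cases $t=0$ and $i=0$ are trivial, so let
  $i,t\geq1$. Write $\omega_l=\omega_{i,l}$ and
  $\omega'_l=\omega_{i-1,l}$. Then
  $\omega_l=\omega'_l+\omega'_{l-1}z_i$ for $l\geq1$. Each of the
  elements $g=v_i\otimes1$, $1\otimes v_i$, $z_i$ satisfies $gz_i=0$ and
  commutes, up to a unit, with every bihomogeneous element of $D_{i-1}$.
  Hence $g\omega'_l=g\omega_l$ for all $l\geq0$. Up to a unit, the given
  monomial has one of the following forms, where $x$ is a monomial of
  $D_{i-1}$.

  (a) \emph{The monomial is $x$.} By induction
  $x\in\sum_{l\geq t+1}D_{i-1}\omega'_l$. For $l\geq t+1$ we have
  $\omega'_l\in\mathfrak I$, because
  \[
  \omega_l-\omega'_l=\omega'_{l-1}z_i\doteq z_i\omega'_{l-1}=z_i\omega_{l-1}.
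  \]

  (b) \emph{The monomial is $gx$ with $g=v_i\otimes1$ or $1\otimes v_i$.}
  By induction $x\in\sum_{l\geq t}D_{i-1}\omega'_l$. Thus
  $gx\in\sum_{l\geq t}D_{i-1}g\omega'_l
  =\sum_{l\geq t}D_{i-1}g\omega_l\subseteq\mathfrak I$.

  (c) \emph{The monomial is $xz_i$.} By induction
  $x=\sum_{l\geq t-1}x_l\omega'_l$, with $x_l\in D_{i-1}$ homogeneous of
  the appropriate degrees. Then
  \[
  xz_i=\sum_{l\geq t-1}x_l\omega_{l+1}-\sum_{l\geq t-1}x_l\omega'_{l+1}.
  \]
  The first sum lies in $\mathfrak I$. The second is an element of
  $D_{i-1}$ of the same degree as $xz_i$, so it lies in $\mathfrak I$
  by~(a).
\end{proof}

Order the pairs of partitions of size $(r,s)$ lexicographically,
comparing the first components first. For such a pair $\gamma$, let
$N_\gamma$ be the $B$-submodule of $M$ generated by $M.E$ and the
$M.y_{\gamma'}$ with $\gamma'>\gamma$.

\begin{lem}\label{lem:straight}
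  Every element of $M.y_\gamma$ is congruent modulo $N_\gamma$ to a
  linear combination of the $m_\ft$ with $\ft$ standard of shape
  $\gamma$.
\end{lem}

\begin{proof}
  Define
  \[
  \Phi(\ft)=\sum_j j\Bigl(\sum_{a\in I_j}2^a+\sum_{a\in J_j}2^a\Bigr).
  \]
  Let $\ft$ be a nonstandard tableau of shape $\gamma$. As there are
  only finitely many tableaux of this shape, it is enough to express
  $m_\ft$, modulo $N_\gamma$, in terms of elements $m_{\ft'}$ with
  $\Phi(\ft')>\Phi(\ft)$.

  \emph{Case 1: $|I_{j+1}|_i>|I_j|_i$ for some $i,j$.} (The same
  argument applies to the rows $J_j$.) Write $I_{j+1}=P\sqcup X$ and
  $I_j=Y\sqcup Q$, where $P$ and $Y$ consist of the entries $\leq i$.
  The set $G=P\sqcup Q$ has more than $|Y|+|Q|=\alpha_j$ elements. For
  $A\subseteq G$ with $|A|=|P|$, let $x_A$ be obtained from $v_\ft$ by
  replacing the factor $v_{I_{j+1}}v_{I_j}$ by
  $v_Xv_Av_{G\setminus A}v_Y$. Put
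  \[
  x=\sum_A(-q)^{\inv(v_Av_{G\setminus A})}x_A .
  \]
  Let $\eta$ be the subdivision of $\gamma$ in which these four factors
  are blocks, and let $\eta'$ arise from $\eta$ by merging the middle
  two. Since $v_Pv_Q=v_G$, the second formula in \eqref{eq:y} gives
  $x.y_\eta=x_P.y_{\eta'}$. The first composition of $\eta'$ contains
  $\alpha_1,\ldots,\alpha_{j-1}$ and a further part larger than
  $\alpha_j$. So the decreasing rearrangement of $\eta'$ is greater than
  $\gamma$. Hence $x.y_\eta\in N_\gamma$ by (Y2), and
  $x.y_\gamma\in N_\gamma$ by (Y1).

  Now $x_P.y_\gamma\doteq m_\ft$. For $A\neq P$, either
  $x_A.y_\gamma=0$, or $x_A.y_\gamma\doteq m_{\ft'}$, where $\ft'$ arises
  by exchanging some entries $\leq i$ of row $j+1$ with equally many
  entries $>i$ of row $j$. Such an exchange increases $\Phi$.

  \emph{Case 2: $|I_1|_i+|J_1|_i>i$ for some $i$.} Let
  $\theta:\Lambda^{\alpha_1}\otimes\Lambda^{\beta_1}\to M.y_\gamma$ be
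  the linear map sending $v_I\otimes v_J$ to $m_{\ft'}$, where $\ft'$ is
  $\ft$ with $I_1,J_1$ replaced by $I,J$. We first show that
  \begin{equation}\label{eq:theta}
    \theta(x\,\omega_{n,l})\in N_\gamma
  \end{equation}
  whenever $l\geq1$ and $x$ has bidegree $(\alpha_1-l,\beta_1-l)$. The
  left side equals $(\tilde x\tilde\omega).y_\gamma$, where
  $\tilde x\in M^{r-l,s-l}$ and
  $\tilde\omega=\sum_{|K|=l}v_K\otimes v_K\in F\otimes F$. By
  \eqref{eq:y}, with $\mathbf a$ running over all words of length $l$,
  \[
  \tilde\omega.(y_l\otimes y_l)
  =\sum_{\mathbf a}(v_{\mathbf a}.y_l)\otimes v_{\mathbf a}
  =z^l.(y_l\otimes1).
  \]
  Since $\tilde xz^l\in\operatorname{im}\Cupmap=M.E$, antisymmetrizing
  the last $l$ letters of both words takes $\tilde x\tilde\omega$ into
  $N_\gamma$. Now \eqref{eq:theta} follows from (Y1).

  In $\Lambda\otimes\Lambda$ write
  $v_{I_1}\otimes v_{J_1}\doteq x^+x^-$, where the monomial $x^+$
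  contains the letters $>i$ and $x^-$ those $\leq i$. Then $x^-\in D_i$
  has degree at least $i+1$. Lemma~\ref{lem:wall} gives
  $x^-=\sum_{l\geq1}x_l\omega_{i,l}$, with $x_l$ bihomogeneous of the
  appropriate bidegrees. By \eqref{eq:theta},
  \[
  m_\ft\doteq\theta(x^+x^-)\equiv
  -\sum_{l\geq1}\theta\bigl(x^+x_l(\omega_{n,l}-\omega_{i,l})\bigr)
  \pmod{N_\gamma}.
  \]
  In every tableau occurring on the right, each of the two first rows
  has kept its entries $>i$ and gained at least one more. Since
  $2^{i+1}>2+\cdots+2^i$, this increases $\Phi$.
\end{proof}

\begin{thm}\label{thm:injective}
  The map $\Theta$ is injective.
\end{thm}

\begin{proof}
  We use induction on $\min(r,s)$. Let $\Theta(\varphi)=0$. If
  $r,s\geq1$, then $\Theta(\varphi')=0$, so $\varphi'=0$ and
  $\varphi\circ\Cupmap=0$. Thus in all cases $\varphi(M.E)=0$.

  We show by downward induction that $\varphi(M.y_\gamma)=0$ for every
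  pair $\gamma$ of partitions of size $(r,s)$. Assume this for all
  $\gamma'>\gamma$. The module $N_\gamma$ is spanned by elements $x'.gb$,
  where $b\in B$, and $g$ is self-adjoint with $\varphi(M.g)=0$. Hence
  $\varphi(N_\gamma)=0$. Also $\langle\varphi(M),N_\gamma\rangle=0$,
  because
  $\langle\varphi(x),x'.gb\rangle=\langle\varphi(x.b^*g),x'\rangle=0$.
  Consequently the bilinear form
  \[
  (x,x')\mapsto\langle\varphi(x.y_\gamma),x'\rangle
  =\langle\varphi(x),x'.y_\gamma\rangle
  \]
  depends only on the classes of $x.y_\gamma$ and $x'.y_\gamma$ modulo
  $N_\gamma$. By Lemma~\ref{lem:straight} it is determined by its values
  on the pairs $(v_\ft,v_\fs)$ with $\fs,\ft$ standard. By
  \eqref{eq:dual} these values are unit multiples of
  $c_{\fs\ft}(\varphi)=0$. So the form vanishes, and
  $\varphi(M.y_\gamma)=0$.

  Finally, $y_\gamma=1$ for $\gamma=((1^r),(1^s))$. Thus $\varphi=0$.
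\end{proof}

\section{A basis for $S_q(n;r,s)$}\label{sec:basis}

Let $\gamma$ be an admissible shape of size $(r-k,s-k)$, and write
$M_\gamma=M^{r-k,s-k}.y_\gamma$. By Lemma~\ref{lem:lower}, the
$c_{\fs\ft}(\rho(u))$ are the matrix entries of $u\in\mathbf U$ on
$M_\gamma$ in the basis $\{m_\ft\}$.

Encode a tableau $\ft$ of shape $\gamma$ by the list of sets
\[
(L_1,L_2,\ldots)=(J_{p'}^c,\ldots,J_1^c,I_1,\ldots,I_p),
\]
with complements taken in $\{1,\ldots,n\}$. As $|J^c|_i=i-|J|_i$, the
tableau is standard if and only if $|L_1|_i\geq|L_2|_i\geq\cdots$ for all
$i$. Let $\ft^\gamma$ be the tableau in which every $L_j$ is an initial
segment of $\{1,\ldots,n\}$.

Call a set \emph{$i$-movable} if it contains $i+1$ but not $i$. To
\emph{move} it is to replace $i+1$ by $i$. Formulas \eqref{eq:action} and
\eqref{eq:coproduct}, together with the fact that $y_\gamma$ kills a
block with a repeated letter, give the following rule.
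\begin{enumerate}
\item[($*$)] The coefficient of $m_{\ft'}$ in $e_i^{(l)}m_\ft$ is
  $\pm$ a power of $q$ if $\ft'$ arises from $\ft$ by moving exactly $l$
  of its $i$-movable sets $L_j$, and it is zero otherwise. The same is
  true of the coefficient of $m_\ft$ in $f_i^{(l)}m_{\ft'}$.
\end{enumerate}
In other words, $e_i^{(l)}$ and the transpose of $f_i^{(l)}$ obey the
same rule.

\begin{defn}
  Let $(i_1,\ldots,i_\nu)=(1;\;2,1;\;3,2,1;\;\ldots;\;n-1,\ldots,1)$.
  Starting from $\ft$, move all $i_1$-movable sets, then all
  $i_2$-movable sets of the resulting tableau, and so on. Let $l_h$ be
  the number of sets moved in step $h$. Put
  $\str(\ft)=(l_1,\ldots,l_\nu)$ and
  \[
  e_\ft=e_{i_\nu}^{(l_\nu)}\cdots e_{i_1}^{(l_1)},\qquad
  f_\ft=f_{i_1}^{(l_1)}\cdots f_{i_\nu}^{(l_\nu)}.
  \]
\end{defn}

Strings $\str(\ft)$ and weights will be ordered lexicographically.

\begin{lem}\label{lem:strings}
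  Let $\ft,\ft'$ be standard tableaux of shape $\gamma$.
  \begin{enumerate}
  \item If $\str(\ft)=\str(\ft')$, then $\ft=\ft'$.
  \item We have $e_\ft m_\ft\doteq m_{\ft^\gamma}$, and
    $e_\ft m_{\ft'}=0$ if $\str(\ft')<\str(\ft)$. The same holds with
    $e_\ft$ replaced by the transpose of $f_\ft$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The procedure is an insertion sort of each set $L_j$. Just before the
  run of steps $c-1,\ldots,1$, the entries $<c$ form an initial segment,
  and the entries $\geq c$ have not been touched. During this run the
  entry $c$, if present, slides down to $|L_j|_c$, and nothing else
  moves. So the procedure ends at $\ft^\gamma$.

  Let column $i$ of $\ft$ be the sequence of $i$th smallest elements of
  those $L_j$ which have at least $i$ elements. By the description just
  given, the number of sets moved at the step with index $i$ in the run
  $c-1,\ldots,1$ is the number of entries $c$ in columns $1,\ldots,i$.
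  Thus $\str(\ft)$ determines how often each $c>i$ occurs in column $i$.
  The remaining entries of that column equal $i$, and its length is
  given by $\gamma$. The columns of a standard tableau increase weakly,
  so they are determined by these multiplicities. This proves~(1).

  By ($*$), if a tableau has exactly $l$ sets that are $i$-movable, then
  $e_i^{(l)}$ sends its basis vector to a unit multiple of the one
  obtained by moving all of them, and the higher divided powers kill it.
  Hence $e_\ft m_\ft\doteq m_{\ft^\gamma}$. If $\str(\ft')<\str(\ft)$,
  then $m_{\ft'}$ is killed at the first step where the strings differ.
  Only ($*$) was used, so the argument also applies to the transpose of
  $f_\ft$.
\end{proof}

Let $\lambda=\lambda(\gamma)$ be the weight of $m_{\ft^\gamma}$. Every
other basis vector of $M_\gamma$ has a smaller weight. Explicitly,
\[
\lambda_i=\#\{j:\alpha_j\geq i\}-\#\{j:\beta_j\geq n+1-i\}.
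\]
Since $\alpha_1+\beta_1\leq n$, at most one of the two terms is nonzero.
Therefore $\lambda(\gamma)$ determines $\gamma$. With $d=r+s$, put
\[
h_\gamma=\prod_{i=1}^{n-1}\qbin{K_i;d}{\lambda_i-\lambda_{i+1}+d}\in\mathbf U'.
\]

\begin{lem}\label{lem:h}
  On each $M^{r-k,s-k}$, the element $h_\gamma$ fixes the tensors of
  weight $\lambda$ and kills those of weight $\mu<\lambda$.
\end{lem}

\begin{proof}
  On weight $\mu$ it acts by
  $\prod_i\qbin{\mu_i-\mu_{i+1}+d}{\lambda_i-\lambda_{i+1}+d}$. All the
  upper entries are nonnegative, and for $\mu=\lambda$ the product is
  $1$. If $\mu<\lambda$, then $\mu-\lambda$ has sum zero and its first
  nonzero entry is negative, so it is not weakly decreasing. Hence
  $\mu_i-\mu_{i+1}<\lambda_i-\lambda_{i+1}$ for some $i$, and that factor
  vanishes.
\end{proof}

For $(\fs,\ft)\in\mathcal B$ of shape $\gamma$ define
\[
u_{\fs\ft}=f_\fs\,h_\gamma\,e_\ft\in\mathbf U'.
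\]
We can now prove Theorem~\ref{thm:main} in a more precise form.

\begin{thm}[Schur--Weyl duality for mixed tensor space]\label{thm:final}
  The map $\Theta$ is an isomorphism, and the elements
  $\rho(u_{\fs\ft})$, $(\fs,\ft)\in\mathcal B$, form an $R$-basis of
  $S_q(n;r,s)$. In particular,
  \[
  \mathrm{End}_{\mathfrak B_{r,s}^n(q)}(V^{\otimes r}\otimes{V^*}^{\otimes s})
  =\rho(\mathbf U)=\rho(\mathbf U').
  \]
\end{thm}

\begin{proof}
  Order $\mathcal B$ lexicographically by
  $(\lambda(\gamma),\str(\fs),\str(\ft))$. This is a total order, by
  Lemma~\ref{lem:strings}(1) and because $\lambda(\gamma)$ determines
  $\gamma$. Let $(\fs,\ft),(\fs',\ft')\in\mathcal B$ have shapes
  $\gamma,\gamma'$, and consider $c_{\fs'\ft'}(\rho(u_{\fs\ft}))$.

  If $\lambda(\gamma')<\lambda(\gamma)$, then $h_\gamma$ kills
  $M_{\gamma'}$ by Lemma~\ref{lem:h}, and this entry is zero. If
  $\gamma'=\gamma$, then $h_\gamma$ is the projection of $M_\gamma$ onto
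  $Rm_{\ft^\gamma}$, so
  \[
  c_{\fs'\ft'}(\rho(u_{\fs\ft}))
  =c_{\fs'\ft^\gamma}(\rho(f_\fs))\;c_{\ft^\gamma\ft'}(\rho(e_\ft)).
  \]
  By Lemma~\ref{lem:strings}(2), this is zero for
  $(\fs',\ft')<(\fs,\ft)$ and a unit for $(\fs',\ft')=(\fs,\ft)$.

  The vectors $\Theta(\rho(u_{\fs\ft}))$ thus form a triangular matrix
  with units on the diagonal, so they are a basis of $R^{\mathcal B}$.
  By Theorem~\ref{thm:injective}, $\Theta$ is also injective. Hence it
  is an isomorphism, and the $\rho(u_{\fs\ft})$ are a basis of
  $S_q(n;r,s)$. They lie in
  $\rho(\mathbf U')\subseteq\rho(\mathbf U)\subseteq S_q(n;r,s)$, which
  gives the last assertion.
\end{proof}

\begin{rem}
  The elements $u_{\fs\ft}$ are defined over $\mathbb Z[q,q^{-1}]$, so
  the formation of $S_q(n;r,s)$ commutes with base change. The theorem
  also says that the $c_{\fs\ft}$, $(\fs,\ft)\in\mathcal B$, form a basis
  of the dual of $S_q(n;r,s)$. These matrix coefficients of exterior
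  powers play the role of the standard rational bideterminants of
  \cite{dds}.
\end{rem}

\begin{thebibliography}{00}
\frenchspacing\small

\bibitem{bchlls}
  G. Benkart, M. Chakrabarti, T. Halverson, R. Leduc, C. Lee, J. Stroomer,
  Tensor product representations of general linear groups and their
  connections with Brauer algebras, J. Algebra 166 (1994) 529--567.

\bibitem{dipperdoty}
  R. Dipper, S. Doty, The rational Schur algebra,
  Represent. Theory 12 (2008) 58--82.

\bibitem{dds1}
  R. Dipper, S. Doty, F. Stoll,
  The quantized walled Brauer algebra and mixed tensor space,
  Algebr. Represent. Theory 17 (2014) 675--701; arXiv:0806.0264.

\bibitem{dds}
  R. Dipper, S. Doty, F. Stoll,
  Quantized mixed tensor space and Schur--Weyl duality,
  Algebra Number Theory 7 (2013) 1121--1146; arXiv:0810.1227.

\bibitem{dipperjames}
  R. Dipper, G. James,
  Representations of Hecke algebras of general linear groups,
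  Proc. London Math. Soc. (3) 52 (1986) 20--52.

\bibitem{dipperjamesschur}
  R. Dipper, G. James, The $q$-Schur algebra,
  Proc. London Math. Soc. (3) 59 (1989) 23--50.

\bibitem{goodearl}
  K. R. Goodearl, Commutation relations for arbitrary quantum minors,
  Pacific J. Math. 228 (2006) 63--102.

\bibitem{jagreen}
  J. A. Green, Combinatorics and the Schur algebra,
  J. Pure Appl. Algebra 88 (1993) 89--106.

\bibitem{green}
  R. M. Green, $q$-Schur algebras as quotients of quantized enveloping
  algebras, J. Algebra 185 (1996) 660--687.

\bibitem{huxiao}
  J. Hu, Z. Xiao,
  Tilting modules, dominant dimensions and Brauer--Schur--Weyl duality,
  Trans. Amer. Math. Soc. Ser. B 8 (2021) 823--848.

\bibitem{huangzhang}
  R. Q. Huang, J. J. Zhang, Standard basis theorem for quantum linear
  groups, Adv. Math. 102 (1993) 202--229.

\bibitem{Koike}
  K. Koike, On the decomposition of tensor products of the
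  representations of the classical groups: by means of the universal
  characters, Adv. Math. 74 (1989) 57--86.

\bibitem{kosudamurakami}
  M. Kosuda, J. Murakami, Centralizer algebras of the mixed tensor
  representations of quantum group $U_q(gl(n,\mathbb C))$,
  Osaka J. Math. 30 (1993) 475--507.

\bibitem{leclerctoffin}
  B. Leclerc, P. Toffin, A simple algorithm for computing the global
  crystal basis of an irreducible $U_q(\mathfrak{sl}_n)$-module,
  Internat. J. Algebra Comput. 10 (2000) 191--208.

\bibitem{lusztig}
  G. Lusztig, Finite dimensional Hopf algebras arising from quantized
  universal enveloping algebras, J. Amer. Math. Soc. 3 (1990) 257--296.

\bibitem{oehms}
  S. Oehms, Centralizer coalgebras, FRT-construction, and symplectic
  monoids, J. Algebra 244 (2001) 19--44.

\bibitem{raghavansankaran}
  K. N. Raghavan, P. Sankaran, Dual standard monomial theoretic basis and
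  canonical basis for type A, arXiv:math/0201036.

\bibitem{stembridge}
  J. R. Stembridge, Rational tableaux and the tensor algebra of
  $\mathrm{gl}_n$, J. Combin. Theory Ser. A 46 (1987) 79--120.

\bibitem{tange}
  R. Tange, A bideterminant basis for a reductive monoid,
  J. Pure Appl. Algebra 216 (2012) 1207--1221.

\bibitem{Turaev}
  V. G. Turaev, Operator invariants of tangles and $R$-matrices,
  Math. USSR-Izv. 35 (1990) 411--444.

\end{thebibliography}
\end{document}
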